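\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}

\title{Optimal ergodicity and invariant measures for infinite particle systems with a locally conserved energy}
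\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the degenerate diffusions on $\R^{\Z^N}$ of Inglis, Neklyudov and Zegarli\'nski, which locally conserve an energy $\frac12\ip{x}{Mx}$. Those authors obtained variance decay at rate $t^{-N/4}$ when $M$ is a multiple of the identity. For every bounded, uniformly positive $M$ of finite range, without translation invariance, we prove the optimal rate $t^{-N/2}$ and identify the leading term. We then determine exactly which initial configurations converge in law, and we find all invariant measures with no moment assumption. The optimal exponent is also obtained for massless interactions.
\\

\noindent Keywords: H\"ormander type generators, conservative dynamics, Nash inequality, local equilibrium, invariant measures.
\end{abstract}

\tableofcontents

\section{Introduction}

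This paper concerns the long-time behaviour of the Markov semigroup $(P_t)_{t\ge0}$ generated by
\begin{equation}\label{gen}
\mathcal L=\frac12\sum_{e=(i,j)}\mathbf X_e^2,\qquad
\mathbf X_e=\partial_iV\,\partial_j-\partial_jV\,\partial_i,\qquad V(x)=\frac12\ip{x}{Mx}.
\end{equation}
The sum runs over the edges of $\Z^N$, and $M$ is a positive matrix of finite range. Each field conserves the formal energy $V$, so the centred Gaussian measures $\mu_r$ with covariance $rM^{-1}$ are all reversible. For $M=\mathrm{Id}$ this is the Brownian momentum process, a model of heat conduction \cite{GKR}, which also appears as the noise in oscillator chains \cite{BO}.

Inglis, Neklyudov and Zegarli\'nski \cite{INZ} constructed the process for general $M$. Their main result \cite[Corollary 7.2]{INZ} treats $M=b\,\mathrm{Id}$, and states that
\[
\Var_{\mu_r}(P_tf)\le C\,t^{-N/4}\cA_r(f)\cB_r(f),
\]
with a similar bound for the entropy. Here $\cA_r(f)$ and $\cB_r(f)$ are the $\ell^2$ and $\ell^1$ norms of the sequence $\|\partial_if\|_{L^2(\mu_r)}$. For that choice of $M$, the exponent $N/2$ can be extracted from \cite[Lemma 7.1]{INZ} by duality. The proof of that lemma compares the gradient with a scalar heat equation, and uses the diagonal form of $M$.

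We treat every bounded, uniformly positive $M$ of finite range, in every dimension. Neither translation invariance nor weak coupling is assumed. The results are expressed through the temperature at the origin,
\begin{equation}\label{temp}
r_t(x)=\frac{P_t\big((\partial_0V)^2\big)(x)}{M_{00}}.
\end{equation}
\begin{itemize}
\item We prove that $\Var_{\mu_r}(P_tf)\le Cr(1+t)^{-N/2}\cB_r(f)^2$ (Theorem \ref{main}). To leading order, $P_tf-\mu_rf$ is an explicit multiple of $r_t-r$, whose variance is of exact order $t^{-N/2}$ (Theorem \ref{exact}).
\item From any deterministic configuration $x$ of bounded density, the system approaches $\mu_{r_t(x)}$ at a polynomial rate (Theorem \ref{local}). From an arbitrary $x$ in the state space, it converges in law if and only if $r_t(x)$ has a finite limit (Theorem \ref{domain}).
\item The invariant probability measures are exactly the mixtures of translates of the $\mu_r$ by solutions of $Mh=0$ (Theorem \ref{invariant}).
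\item If $M$ is not bounded below but the $\mu_r$ have bounded variances, the optimal exponent is the smaller of $N/2$ and the exponent for the coordinate functions (Theorem \ref{massless}). For the massless free field it is $N/2-1$.
\end{itemize}
We do not consider non-quadratic $V$, and we do not optimise the exponents in the error terms.

The classical route to such decay goes through Nash-type inequalities \cite{Lig91,BZ}, or through finite-volume spectral gaps and averaging over translations. The second method gave exact asymptotics for zero-range processes \cite{JLQY}. It gave the rate $t^{-N/2}$ up to logarithms for Ginzburg--Landau dynamics \cite{LY}, and up to $t^\eps$ for Kawasaki dynamics \cite{CCR}. Recently Gu and Yang \cite{GY} obtained exact asymptotics for non-gradient exclusion processes with translation invariant rates and product measures. Our measures are in general not products, and there are no translations to average over. The model for our results on invariant measures is the theory of the symmetric exclusion process \cite[Chapter VIII]{Lig85}. The closest work is that of Kuoch and Redig \cite{KR} on the inclusion process. Their argument by duality and coupling transfers to $M=\mathrm{Id}$, under conditions on all the moments.

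Our approach is to write the dynamics as a random rotation $U_t$ of $\ell^2$, and to prove Nash-type estimates for its matrix elements in arbitrary directions. The moments of a random rotation need not obey a maximum principle. The idea of using a Nash inequality in its place was developed by Marcinek and Yau \cite{MY} for the eigenvector flow of \cite{BY}, where concentration of quadratic forms and normality of the entries are also central. Non-commutative Nash inequalities were studied in \cite{KT,DPR}. Our off-diagonal and regularity estimates adapt ideas of Davies \cite{Dav}, Grigor'yan \cite{Gri}, De Giorgi \cite{DG} and Nash \cite{Nash} to operators.

Sections \ref{S2} and \ref{S3} describe the system and the rotations. Section \ref{S4} contains the Nash inequality, and Section \ref{S5} the optimal decay. Sections \ref{S6} and \ref{S7} develop the regularity theory. This is applied to exact asymptotics in Section \ref{S8}, to local equilibrium in Section \ref{S9}, and to invariant measures in Section \ref{S10}. The last section deals with massless interactions.

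\section{The system}\label{S2}

\paragraph{\textit{The Lattice:}}
We write $|i|=\max_k|i_k|$ and $B_L=\{i\in\Z^N:|i|\le L\}$. A cube of radius $L$ is a translate of $B_L$. An edge $e=(i,j)$ is a pair of nearest neighbours, taken with one fixed orientation. The standard basis of $\ell^2=\ell^2(\Z^N)$ is $(\delta_i)$. The symbol $\|\cdot\|$ denotes the Hilbert norm of a vector or tensor, and the operator norm of an operator. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Functions on $\Z^N$ are also regarded as multiplication operators.

\paragraph{\textit{The Configuration Space:}}
Fix any $\alpha>0$. As in \cite{INZ}, the state space is the Hilbert space
\[
E_\alpha=\Big\{x\in\R^{\Z^N}:\sum_ix_i^2e^{-\alpha(|i_1|+\dots+|i_N|)}<\infty\Big\}.
\]
We call $x$ \emph{tempered} if it grows at most polynomially. It has \emph{bounded density} if $\sup_{L\ge1}L^{-N}\sum_{i\in B_L}x_i^2<\infty$.

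\paragraph{\textit{The Gibbs Measures:}}
Until Section \ref{S11}, $M$ is a real symmetric matrix such that
\begin{equation}\label{H}
M_{ij}=0\ \text{ for }|i-j|>R,\qquad m\le M\le m^{-1}\ \text{ on }\ell^2,
\end{equation}
for some $R\ge1$ and $m>0$. These are the hypotheses of \cite[Sections 2 and 5]{INZ}. Put $G=M^{-1}$, and for $r\ge0$ let $\mu_r$ be the centred Gaussian measure with covariance $rG$. For $r>0$, let $\X_r$ be the Sobolev space $W^{1,2}(\mu_r)$, and set
\[
\cA_r(f)=\Big(\sum_i\mu_r|\partial_if|^2\Big)^{1/2},\qquad \cB_r(f)=\sum_i\big(\mu_r|\partial_if|^2\big)^{1/2}.
\]
Positive constants $c,C$ depend only on $N,R,m$ unless otherwise indicated.

\paragraph{\textit{The System:}}
For $e=(i,j)$ put $J_ez=z_i\delta_j-z_j\delta_i$. With independent Brownian motions $W_e$, consider
\begin{equation}\label{sde}
dY_t=\sum_eJ_eMY_t\circ dW_e(t),\qquad Y_0=x.
\end{equation}
In It\^o form this is a linear equation with bounded coefficients, both on $E_\alpha$ and on $\ell^2$. It has a unique solution $Y_t(x)$, which is linear and mean-square continuous in $x$. The semigroup $P_tf(x)=\E f(Y_t(x))$ has generator \eqref{gen} and is symmetric in each $L^2(\mu_r)$; see \cite[Proposition 3.1, Lemma 3.2 and Theorem 4.2]{INZ}.

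\section{Random rotations}\label{S3}

By \eqref{H} and the binomial series, the entries of $M^{\pm1/2}$ and $G$ are bounded by $Ce^{-c|i-j|}$. These matrices therefore preserve $\ell^1$, temperedness and bounded density. The vectors $v_i=M^{1/2}\delta_i$ form a Riesz basis with Gram matrix $M$. For $e=(i,j)$, let $p_e$ be the orthogonal projection onto the span of $v_i,v_j$, and put
\[
a_e=M^{1/2}J_eM^{1/2},\qquad\text{so that}\qquad a_eu=\ip{v_i}{u}v_j-\ip{v_j}{u}v_i.
\]
Then $a_e$ is antisymmetric, and
\begin{equation}\label{ae}
a_e^2=-\omega_e^2p_e,\qquad c\le\omega_e\le C,\qquad c\le\sum_ep_e\le C,\qquad D:=\frac12\sum_ea_e^2\le-c.
\end{equation}
The matrix entries satisfy
\begin{equation}\label{kernel}
|a_e(k,l)|+|p_e(k,l)|\le Ce^{-c|k-i|-c|l-i|},\qquad |e^{tD}(k,l)|\le e^{-ct-c|k-l|}.
\end{equation}
For the second bound, Schur's test gives $\|e^\psi De^{-\psi}-D\|\le C\eps$ when $\psi$ is bounded and $\eps$-Lipschitz with $\eps$ small. Hence $\|e^\psi e^{tD}e^{-\psi}\|\le e^{-ct}$.

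For $u\in\ell^2$, let $\xi_t=U_tu$ solve
\begin{equation}\label{rot}
d\xi_t=D\xi_t\,dt+\sum_ea_e\xi_t\,dW_e(t),\qquad \xi_0=u.
\end{equation}
It\^o's formula gives $\|U_tu\|=\|u\|$. Moreover $Y_t(x)=M^{-1/2}U_tM^{1/2}x$ for $x\in\ell^2$. If $x$ is only tempered, $y=M^{1/2}x$, and $v=M^{-1/2}\theta$ with $\theta$ finitely supported, we write $\ip{U_ty}{v}$ for $\ip{Y_t(x)}{\theta}$. It is the mean-square limit of $\ip{U_t\Ind_{B_L}y}{v}$.

On $(\ell^2)^{\otimes n}$, let $a_e^{(n)}$ be the sum of the actions of $a_e$ on the $n$ factors, and set
\[
\sL_n=\frac12\sum_e(a_e^{(n)})^2,\qquad \cE(T)=\sum_e\|a_e^{(n)}T\|^2=-2\ip{T}{\sL_nT}.
\]
By \eqref{ae}, $\sL_n$ is bounded and self-adjoint. By It\^o's formula, $\E(U_tu)^{\otimes n}=e^{t\sL_n}u^{\otimes n}$. Comparing moments, we obtain the identity in law
\begin{equation}\label{dual}
\ip{U_{s+t}u}{v}\overset{d}{=}\ip{U_su}{U'_tv},\qquad s,t\ge0,
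\end{equation}
where $U'$ is an independent copy of $U$.

For $n=2$ we use operator notation. Put $\nabla_eK=[a_e,K]$ and
\[
\sL K=\frac12\sum_e\nabla_e^2K=DK+KD+\sum_ea_e^*Ka_e,\qquad \Phi_t=e^{t\sL}.
\]
The map $\sL$ is bounded on the bounded operators and on the trace class. We have
\[
\Phi_t(u\otimes u)=\E\,U_tu\otimes U_tu,\qquad \ip{u}{\Phi_t(K)u}=\E\ip{U_tu}{KU_tu}.
\]
Thus $\Phi_t$ preserves positivity, the identity and the trace, and is symmetric for the trace pairing. Duhamel's formula reads
\begin{equation}\label{duh}
\Phi_tK=e^{tD}Ke^{tD}+\int_0^te^{(t-s)D}\sum_ea_e^*(\Phi_sK)a_e\,e^{(t-s)D}\,ds.
\end{equation}
Finally, $\nabla_e$ is a derivation and is antisymmetric for the trace pairing. If $K$ is symmetric then so is $\nabla_eK$, and
\begin{equation}\label{block}
(1-p_e)(\nabla_eK)(1-p_e)=0.
\end{equation}

\section{A Nash inequality for the moments}\label{S4}

We first show that an operator which nearly commutes with $a_e$ is nearly scalar near $e$. For bounded symmetric $K$, put $\kappa_i(K)=\ip{v_i}{Kv_i}/\|v_i\|^2$.

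\begin{lem}\label{edge}
If $i,j$ are the endpoints of $e$, then
\[
\|(K-\kappa_i(K))v_i\|+|\kappa_i(K)-\kappa_j(K)|\le C\|\nabla_eK\|_2.
\]
\end{lem}

\begin{proof}
Let $k=\frac12\tr(p_eK)$. The operator $S=p_e(K-k)p_e$ is symmetric and traceless on a plane, so it anticommutes with $a_e$. Hence
\[
p_e(\nabla_eK)p_e=2a_eS,\qquad (1-p_e)(\nabla_eK)p_e=-(1-p_e)Ka_e.
\]
By \eqref{ae}, $\|(K-k)p_e\|_2\le C\|\nabla_eK\|_2$, and both bounds follow.
\end{proof}

We need a version for higher tensors, which we view as multilinear forms. Let $g$ be a sequence of independent standard Gaussians, and put $\Gamma(u_1,\dots,u_{2n})=\E\prod_k\ip{u_k}{g}$. For symmetric $T\in(\ell^2)^{\otimes2n}$ and $\bj=(j_1,\dots,j_n)\in\Z^{nN}$, define
\[
\kappa(\bj)=\frac{T(v_{j_1},v_{j_1},\dots,v_{j_n},v_{j_n})}{\Gamma(v_{j_1},v_{j_1},\dots,v_{j_n},v_{j_n})}.
\]
The denominator lies in $[c_n,C_n]$, by the inequalities of Jensen and H\"older.

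\begin{lem}\label{tensor}
With the second sum taken over neighbours in $\Z^{nN}$,
\[
\|T\|^2\le C_n\cE(T)+C_n\sum_{\bj}\kappa(\bj)^2,\qquad
\sum_{\bj\sim\bj'}|\kappa(\bj)-\kappa(\bj')|^2\le C_n\cE(T).
\]
\end{lem}

\begin{proof}
For a finite connected set $\Lambda$ with at least two sites, let $H_\Lambda$ be the span of the $v_i$, $i\in\Lambda$. The operators $a_e$, $e\subset\Lambda$, generate the Lie algebra $\mathfrak{so}(H_\Lambda)$. This follows by adding one adjacent site at a time, because $\mathfrak{so}(k-1)$ is a maximal subalgebra of $\mathfrak{so}(k)$.

Fix $\bi=(i_1,\dots,i_{2n})\in(\Z^N)^{2n}$ and take the cubes of radius $1$ about these sites. Whenever two of the current rectangles are at distance at most $R$, replace them by the smallest rectangle containing both. We end with rectangles of diameter at most $C_n$ whose spaces $H_\Lambda$ are mutually orthogonal. Let $\Lambda_k$ be the one containing $i_k$, and put $n_\Lambda=\#\{k:\Lambda_k=\Lambda\}$. Let $\Pi_\bi$ be the orthogonal projection onto $H_\bi=\bigotimes_kH_{\Lambda_k}$. If $e$ lies inside one of the rectangles, then $a_e^{(2n)}$ preserves $H_\bi$, and so commutes with $\Pi_\bi$.

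Consider the tensors in $H_\bi$ that are symmetric in the slots belonging to each rectangle. They include $\Pi_\bi T$. Such a tensor is determined by the polynomial obtained by placing one vector $u_\Lambda$ in all the slots of each $\Lambda$. Suppose it is annihilated by the $a_e^{(2n)}$ with $e$ inside the rectangles. Then this polynomial is invariant under each $SO(H_\Lambda)$, so it is a multiple of $\prod_\Lambda\|u_\Lambda\|^{n_\Lambda}$. The common kernel is therefore spanned by $\Gamma|_{H_\bi}$. It has dimension one if all the $n_\Lambda$ are even, and is zero otherwise.

Only finitely many shapes of rectangles occur, and their Gram matrices lie in the compact set $m\le M_\Lambda\le m^{-1}$. The dimension of the kernel is constant on this set. By compactness, there is a number $c_\bi$ such that
\begin{equation}\label{rigid}
\big\|\Pi_\bi T-c_\bi\Gamma|_{H_\bi}\big\|\le C_n\eps_\bi,\qquad \eps_\bi^2:=\sum_e\|\Pi_\bi a_e^{(2n)}T\|^2.
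\end{equation}
For any tensor $S$, $\|\Pi_\bi S\|^2$ is at most $C_n\sum S(v_{k_1},\dots,v_{k_{2n}})^2$, summed over tuples within distance $C_n$ of $\bi$. Hence $\sum_\bi\eps_\bi^2\le C_n\cE(T)$.

Take $\bi=(j_1,j_1,\dots,j_n,j_n)$. For $\bj'\sim\bj$, both $\kappa(\bj)$ and $\kappa(\bj')$ are within $C_n\eps_\bi$ of $c_\bi$. This proves the second inequality.

Now let $\bi$ be arbitrary. If some $n_\Lambda$ is odd, then $|T(v_{i_1},\dots,v_{i_{2n}})|\le C_n\eps_\bi$. Otherwise, pair the slots within each rectangle, and form $\bj$ by keeping one site from each pair. By \eqref{rigid},
\[
|T(v_{i_1},\dots,v_{i_{2n}})|\le C_n(|\kappa(\bj)|+\eps_\bi).
\]
Each $\bj$ arises from at most $C_n$ tuples. Squaring and summing gives the first inequality.
\end{proof}

\begin{prop}\label{moments}
For all $p<\infty$, $u,v\in\ell^2$ and $t\ge0$,
\begin{equation}\label{Lp}
\|\ip{U_tu}{v}\|_{L^p(\PP)}\le C_p(1+t)^{-N/4}\|u\|\|v\|.
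\end{equation}
Consequently, for symmetric $K$ of trace class,
\begin{equation}\label{ultra}
\|\Phi_tK\|\le C(1+t)^{-N/2}\|K\|_1,\qquad \|\Phi_tK\|_2\le C(1+t)^{-N/4}\|K\|_1.
\end{equation}
\end{prop}

\begin{proof}
The Poincar\'e inequality on cubes gives the usual Nash inequality on $\Z^d$:
\begin{equation}\label{nash}
\sum\kappa^2\le C_d\,\ell^2\sum_{\bj\sim\bj'}|\kappa(\bj)-\kappa(\bj')|^2+C_d\,\ell^{-d}\Big(\sum|\kappa|\Big)^2,\qquad \ell\ge1.
\end{equation}
Let $\|u\|=1$, $T_t^u=\E(U_tu)^{\otimes2n}$ and $F(t)=\|T_t^u\|^2\le1$. For this tensor,
\[
\sum|\kappa|\le C_n\E\Big(\sum_j\ip{v_j}{U_tu}^2\Big)^n\le C_n,\qquad F'=-\cE(T_t^u).
\]
Lemma \ref{tensor} and \eqref{nash} give $F\le-C_n\ell^2F'+C_n\ell^{-nN}$ with $C_n\ge1$. Choosing $\ell^{nN}=2C_n/F$, we get $F'\le-c_nF^{1+2/(nN)}$. Hence $F(t)\le C_n(1+t)^{-nN/2}$.

Since $\E\ip{U_tu}{v}^{2n}=\ip{T^u_{t/2}}{T^v_{t/2}}$, this proves \eqref{Lp}. The case $n=1$ gives \eqref{ultra} for $K=u\otimes u$, and the spectral theorem gives it in general.
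\end{proof}

\section{Ergodicity}\label{S5}

\begin{thm}\label{main}
For $r>0$, $f\in\X_r$ and $t\ge0$,
\begin{equation}\label{grad}
\|\nabla P_tf\|\le C(1+t)^{-N/4}\sum_i\big(P_t|\partial_if|^2\big)^{1/2}\qquad\mu_r\text{-a.e.}
\end{equation}
In particular $\cA_r(P_tf)^2\le C(1+t)^{-N/2}\cB_r(f)^2$, and
\begin{equation}\label{decay}
\Var_{\mu_r}(P_tf)+\Ent_{\mu_r}\big((P_tf)^2\big)\le Cr(1+t)^{-N/2}\cB_r(f)^2.
\end{equation}
\end{thm}

\begin{proof}
For a $C^1_b$ cylinder function $f$ and $w\in\ell^2$, linearity of \eqref{sde} gives
\begin{equation}\label{deriv}
\ip{w}{\nabla P_tf(x)}=\E\sum_iY_t(w)_i\,\partial_if(Y_t(x)).
\end{equation}
As $\|Y_t(w)\|\le C\|w\|$, we have $\cA_r(P_tf)\le C\cA_r(f)$. By density, \eqref{deriv} holds almost everywhere for all $f\in\X_r$. Now \eqref{Lp} gives $\E Y_t(w)_i^2\le C(1+t)^{-N/2}\|w\|^2$. Apply the Cauchy--Schwarz inequality to each term, and take the supremum over a countable dense set of unit vectors $w$. This proves \eqref{grad}.

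The bound on $\cA_r(P_tf)$ follows from Minkowski's inequality and the invariance of $\mu_r$. The Gaussian Poincar\'e and logarithmic Sobolev inequalities then give \eqref{decay}.
\end{proof}

Write $\mathcal D_r(f)=-\mu_r(f\mathcal Lf)$. The spectral theorem gives
\begin{equation}\label{spec}
\Var_{\mu_r}(f)\le2t\,\mathcal D_r(f)+\Var_{\mu_r}(P_tf).
\end{equation}
Optimising over $t$, as in \cite{Lig91}, we obtain a Liggett--Nash inequality.

\begin{cor}\label{LN}
If $f\in\X_r$ lies in the domain of $\mathcal L$ and $\cB_r(f)<\infty$, then
\[
\Var_{\mu_r}(f)\le C\,\mathcal D_r(f)^{\frac N{N+2}}\big(r\cB_r(f)^2\big)^{\frac2{N+2}}.
\]
\end{cor}

\begin{rem}\label{sharp}
The exponents are optimal. Take $r=1$, $\phi_i=(1-|i|/L)_+$ and $f=\ip{x}{\phi Mx}$. Then $\cB_1(f)\le CL^N$, and $\Var_{\mu_1}(f)=\tr\phi^2+\tr(\phi M\phi G)\ge cL^N$. For $e=(i,j)$, the function $\mathbf X_ef=\ip{J_eMx}{\nabla f-2\phi_iMx}$ has norm $O(1/L)$ in $L^2(\mu_1)$. Hence $\mathcal D_1(f)\le CL^{N-2}$. If $t\ge1$ and $L$ is a large multiple of $\sqrt t$, then \eqref{spec} gives $\Var_{\mu_1}(P_tf)\ge ct^{-N/2}\cB_1(f)^2$.
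\end{rem}

\section{Weighted estimates}\label{S6}

In this section we show that $U_t$ spreads a vector over distances of order at most $\sqrt t$. A positive function $w$ is an \emph{$\eps$-weight} if $w_i\le e^{\eps|i-j|}w_j$ for all $i,j$. For $e=(i,j)$ we write $w_e=w_i$.

\begin{lem}\label{weight}
There is $\eps_0>0$ such that, for every bounded $\eps$-weight with $\eps\le\eps_0$ and every bounded symmetric $K$,
\begin{equation}\label{w1}
\sum_e(\nabla_ew)w^{-1}(\nabla_ew)\le C\eps^2w,\qquad
\|w^{1/2}\nabla_eK\|_2^2\ge cw_e\|\nabla_eK\|_2^2.
\end{equation}
If $w$ is summable or $K$ is Hilbert--Schmidt, then $K_t=\Phi_tK$ satisfies
\begin{equation}\label{cacc}
\frac d{dt}\tr(wK_t^2)+c\sum_ew_e\|\nabla_eK_t\|_2^2\le C\eps^2\tr(wK_t^2).
\end{equation}
\end{lem}

\begin{proof}
The symmetric matrix $c_e=w^{-1/2}(\nabla_ew)w^{-1/2}$ has entries
\[
a_e(k,l)\big(\sqrt{w_l/w_k}-\sqrt{w_k/w_l}\big)=O\big(\eps e^{-c|k-i|-c|l-i|}\big).
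\]
Schur's test gives $\sum_ec_e^2\le C\eps^2$, which is the first inequality. By \eqref{kernel}, $\|p_ew^{-1/2}\|^2\le C/w_e$. By \eqref{block}, $\|\nabla_eK\|_2^2\le2\|p_e\nabla_eK\|_2^2$. These two facts give the second inequality. Finally,
\begin{align*}
\frac d{dt}\tr(wK_t^2)&=-\sum_e\tr\big(\nabla_e(wK_t)\,\nabla_eK_t\big)\\
&\le-\frac12\sum_e\|w^{1/2}\nabla_eK_t\|_2^2+\frac12\sum_e\|c_ew^{1/2}K_t\|_2^2,
\end{align*}
and \eqref{cacc} follows.
\end{proof}

\begin{lem}\label{tail}
Let $t\ge0$ and $\ell=\sqrt{1+t}$. If $u$ is a unit vector supported in $z+B_{2\ell}$, then
\[
\E\sum_{|i-z|>\lambda\ell}(U_tu)_i^2\le Ce^{-c\lambda},\qquad\lambda\ge0.
\]
\end{lem}

\begin{proof}
Let $d(i)$ be the distance from $i$ to $z+B_{2\ell}$, and let $\rho_s=\Phi_s(u\otimes u)$. Apply \eqref{cacc} to truncations of $e^{\eps d}$. It shows that $\tr(e^{\eps d}\rho_s^2)$ grows by a factor at most $e^{C\eps^2\tau}$ in time $\tau$. At $s=0$ this trace equals $1$, so
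\[
F(s)=s^{N/2}\tr\big(e^{\eps_0d/\sqrt s}\rho_s^2\big)
\]
is at most $C$ on $[1,4]$. For $s\ge1$, the Cauchy--Schwarz inequality and \eqref{ultra} give
\[
F(4s)\le(4s)^{N/2}\|\rho_{4s}\|_2\,\big[\tr\big(e^{\eps_0d/\sqrt s}\rho_{4s}^2\big)\big]^{1/2}\le CF(s)^{1/2}.
\]
Thus $F\le C$ on $[1,\infty)$. Together with the growth bound for $t\le1$, this gives $\tr(e^{\eps_0d/\ell}\rho_t^2)\le C\ell^{-N}$. Since $\rho_t(i,i)^2\le(\rho_t^2)(i,i)$,
\[
\sum_{|i-z|>\lambda\ell}\rho_t(i,i)\le C\Big(\ell^{-N}\sum_{|i-z|>\lambda\ell}e^{-\eps_0d(i)/\ell}\Big)^{1/2}\le Ce^{-c\lambda}.\qedhere
\]
\end{proof}

\begin{cor}\label{point}
For $2\le p<\infty$, $y\in\ell^2$ and $\ell=\sqrt{1+t}$,
\[
\|(U_ty)_i\|_{L^p}^2\le C_p\,\ell^{-N}\sum_je^{-c_p|i-j|/\ell}y_j^2.
\]
\end{cor}

\begin{proof}
Let $u$ be a unit vector supported in a cube of radius $\ell$ at distance $d$ from $i$. By \eqref{dual}, $(U_tu)_i$ has the law of $\ip{\Ind_S\xi}{\eta}+\ip{\xi}{\Ind_{S^c}\eta}$, where $S=i+B_{d/2}$, $\xi=U_{t/2}u$ and $\eta=U'_{t/2}\delta_i$. Condition on $\xi$, and use \eqref{Lp}, $\|\xi\|=1$ and Lemma \ref{tail}. This gives
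\[
\|\ip{\Ind_S\xi}{\eta}\|_{L^p}\le C_p\ell^{-N/2}\big(\E\|\Ind_S\xi\|^2\big)^{1/p}\le C_p\ell^{-N/2}e^{-c_pd/\ell}.
\]
The other term is bounded in the same way. Now split $y$ along a partition into such cubes, and sum using the inequalities of Minkowski and Cauchy--Schwarz.
\end{proof}

\section{Lower bounds and H\"older continuity}\label{S7}

The bound \eqref{Lp} is attained in all directions within diffusive distance.

\begin{prop}\label{lower}
There is $t_0=t_0(N,R,m)$ with the following property. If $t\ge t_0$ and the unit vectors $u,u'$ are supported in a common cube of radius $\sqrt t$, then
\[
\E\ip{U_tu}{u'}^2\ge ct^{-N/2}.
\]
The same holds if the parts of $u,u'$ outside the cube have norm below a small constant.
\end{prop}

\begin{proof}
The last assertion follows from the first and \eqref{Lp}. We may centre the cube at $0$. Write $t=3L^2$, and for $s\in[L^2,2L^2]$ put
\[
K=L^N\Phi_s(u\otimes u),\quad K'=L^N\Phi_{t-s}(u'\otimes u'),\quad b_i=\kappa_i(K),\quad b_i'=\kappa_i(K').
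\]

\emph{Step 1: reduction to $b$ and $b'$.} By \eqref{ultra} and the spectral theorem,
\begin{equation}\label{Kb}
0\le K\le C,\qquad\|K\|_2^2\le CL^N,\qquad\sum_e\|\nabla_eK\|_2^2\le CL^{N-2},
\end{equation}
and likewise for $K'$. Lemma \ref{edge} gives $\|M^{-1/2}KM^{1/2}-b\|_2^2\le CL^{N-2}$. Therefore
\begin{equation}\label{overlap}
L^{2N}\E\ip{U_tu}{u'}^2=\tr(KK')=\sum_ib_ib_i'+O(L^{N-1}).
\end{equation}
Fix a large constant $A$ and put $B=B_{AL}$. Lemma \ref{tail} and the decay of $M^{1/2}$ give
\[
\sum_{i\in B}b_i\ge cL^N\E\|\Ind_BM^{1/2}U_su\|^2\ge cL^N.
\]
As $0\le b_i\le C$, there is a constant $c_0>0$ such that $S=\{i\in B:b_i\ge c_0\}$ has at least $c_0L^N$ sites. The same holds for $S'=\{i\in B:b'_i\ge c_0\}$. By \eqref{overlap}, it suffices to find a constant $n$ such that, for all large $L$ and some $s$,
\begin{equation}\label{goal}
b_i\ge10^{-n-1}\quad\text{on at least half of }S'.
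\end{equation}

\emph{Step 2: resolvents.} Let $Z_k=(1+10^kK)^{-1}$, so that $0\le Z_k\le1$. Since $\nabla_e$ is a derivation,
\[
\partial_sZ_k=\sL Z_k-\sum_e(\nabla_eZ_k)Z_k^{-1}(\nabla_eZ_k)\le\sL Z_k-\sum_e(\nabla_eZ_k)^2.
\]
With $w_i=e^{-|i|/L}$, it follows from \eqref{w1} that
\begin{align*}
\partial_s\tr(wZ_k)&\le-\frac12\sum_e\tr(\nabla_ew\,\nabla_eZ_k)-\sum_e\|w^{1/2}\nabla_eZ_k\|_2^2\\
&\le CL^{N-2}-c\sum_{e\subset B}\|\nabla_eZ_k\|_2^2.
\end{align*}
Also $0\le\tr(wZ_k)\le CL^N$. Integrating over $[L^2,2L^2]$, we find a time $s$ at which
\begin{equation}\label{levels}
\sum_{k=1}^n\sum_{e\subset B}\|\nabla_eZ_k\|_2^2\le CnL^{N-2},
\end{equation}
with $C$ independent of $n$. Fix this $s$.

\emph{Step 3: counting levels.} By Lemma \ref{edge} and the resolvent identity, if $i,j$ are the endpoints of $e$ and $k\le n$, then both $\kappa_i(Z_k)$ and $\kappa_j(Z_k)$ lie within $C10^n\|\nabla_eK\|_2$ of $(1+10^kb_i)^{-1}$. Call $e$ good if this error bound is at most $1/12$. By \eqref{Kb}, at most $C_nL^{N-2}$ edges are not good.

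Let $\chi$ equal $0$ below $1/3$ and $1$ above $2/3$, and be linear in between. Put $F_i=\sum_{k=1}^n\chi(\kappa_i(Z_k))$. On a good edge, the index $k$ contributes to $F_i-F_j$ only if $10^kb_i\in[1/3,3]$. This happens for at most one $k$. Hence Lemma \ref{edge}, \eqref{levels} and the Cauchy--Schwarz inequality give
\[
\sum_{(i,j)\subset B}|F_i-F_j|\le C\sqrt n\,L^{N-1}+C_nL^{N-2},
\]
where the sum is over edges. Joining pairs of sites by coordinate paths, we get
\begin{equation}\label{paths}
L^{-2N}\sum_{i\in B}\sum_{j\in B}|F_i-F_j|\le C\sqrt n+C_n/L.
\end{equation}

Suppose $i$ lies on a good edge. If $i\in S$, then $F_i\le k_0$, where $k_0\ge1$ is fixed with $10^{k_0}c_0\ge3$. If $b_i<10^{-n-1}$, then $F_i=n$. So if \eqref{goal} fails and $L$ is large, the left side of \eqref{paths} is at least $c(n-k_0)$. This is impossible once first $n$, and then $L$, is large enough.
\end{proof}

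\begin{prop}\label{holder}
There is $\gamma=\gamma(N,R,m)\in(0,1/8]$ with the following property. Let $Q$ be symmetric with $\|Q\|\le1$, and put $K_t=\Phi_tQ$ and $k_t(i)=K_t(i,i)$. Then, for $t\ge1$,
\[
|k_t(i)-k_t(j)|\le C\Big(\frac{|i-j|^2}{t}\Big)^\gamma,\qquad
\|K_t-k_t\|+\sup_e\|\nabla_eK_t\|_2\le Ct^{-\gamma}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: overlap.} Let $L\ge L_0:=\sqrt{1+t_0}$, and let $u,u'$ be unit vectors supported in $B_L$. Put $\rho=\Phi_{L^2}(u\otimes u)$, $\rho'=\Phi_{L^2}(u'\otimes u')$ and $\sigma=\rho-\rho'$. Let $\Pi$ be the spectral projection of $\sigma$ for $(0,\infty)$. By Proposition \ref{lower} and \eqref{ultra},
\[
cL^{-N/2}\le\|\rho^{1/2}\rho'^{1/2}\|_2\le CL^{-N/2}\big(\|\rho^{1/2}(1-\Pi)\|_2+\|\Pi\rho'^{1/2}\|_2\big).
\]
Therefore, for a constant $c_1\in(0,1)$,
\begin{equation}\label{tv}
\tfrac12\|\sigma\|_1=1-\tr\big((1-\Pi)\rho\big)-\tr(\Pi\rho')\le1-c_1.
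\end{equation}

\emph{Step 2: decay of oscillations.} Let $\osc_LK$ be the length of the interval of values of $\ip{u}{Ku}$ over unit vectors supported in $B_L$. Take $A\ge2$ and put $\pi_k=\Ind_{B_{A^kL}}$. After subtracting a scalar from $K$, we have $\|\pi_1K\pi_1\|=\frac12\osc_{AL}K$, and $\|\pi_kK\pi_k\|\le\osc_{A^kL}K$ for all $k\ge1$. Lemma \ref{tail} gives $\|\sigma-\pi_k\sigma\pi_k\|_1\le Ce^{-cA^k}$. Moreover
\[
\tr(K\sigma)=\tr(\pi_1K\pi_1\sigma)+\sum_{k\ge1}\tr\big(\pi_{k+1}K\pi_{k+1}(\sigma-\pi_k\sigma\pi_k)\big).
\]
With \eqref{tv}, this yields
\begin{equation}\label{osc}
\osc_L\Phi_{L^2}K\le(1-c_1)\osc_{AL}K+C\sum_{k\ge1}e^{-cA^k}\osc_{A^{k+1}L}K.
\end{equation}

Put $\zeta=1-c_1/2$, and fix $A$ so that $C\sum_ke^{-cA^k}\zeta^{-k}\le c_1/2$. For $j\in\Z$ let $L_j=A^{-j}\sqrt t$, and let $o_j$ be the supremum of $\osc_{L_j}K_s$ over $s\ge(t-L_j^2)_+$. For $j\le0$ we have $o_j\le2\le2\zeta^j$. If $j\ge1$ and $L_j\ge L_0$, then $t-2L_j^2\ge t-L_{j-1}^2\ge0$, so \eqref{osc} gives
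\[
o_j\le(1-c_1)o_{j-1}+C\sum_{k\ge1}e^{-cA^k}o_{j-1-k}.
\]
By induction, $o_j\le2\zeta^j$ for these $j$. Thus $\osc_LK_t\le C(L^2/t)^{\gamma_0}$ for all $L\ge1$, with some $\gamma_0>0$. The same holds for cubes with any centre. Testing with $\delta_i$, $\delta_j$ and $(\delta_i\pm\delta_j)/\sqrt2$, we obtain
\begin{equation}\label{entries}
|k_t(i)-k_t(j)|+|K_t(i,j)|\le C(|i-j|^2/t)^{\gamma_0},\qquad i\ne j.
\end{equation}

\emph{Step 3: the off-diagonal part.} In \eqref{duh}, the first term has norm at most $e^{-ct}$. By \eqref{kernel}, the entries of the integral are bounded by $Ce^{-c|i-j|}$. Off the diagonal they also satisfy the bound in \eqref{entries}. Take the geometric mean of the two bounds and apply Schur's test. This gives $\|K_t-k_t\|\le Ct^{-\gamma_0/2}$.

Finally, $\|\nabla_e(K_t-k_t)\|_2\le C\|K_t-k_t\|$, while \eqref{kernel} and \eqref{entries} give $\|\nabla_ek_t\|_2\le Ct^{-\gamma_0}$. Take $\gamma=\min(\gamma_0/2,1/8)$.
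\end{proof}

From now on $\gamma$ is this exponent. Put
\[
\hat v=v_0/\|v_0\|,\qquad\hat\rho_t=\Phi_t(\hat v\otimes\hat v).
\]
With $y=M^{1/2}x$, the temperature \eqref{temp} is $r_t(x)=\E\ip{U_ty}{\hat v}^2$. For $y\in\ell^2$ this equals $\ip{y}{\hat\rho_ty}$.

\begin{cor}\label{forget}
If $v$ decays exponentially, then $\sigma_t=\Phi_t(v\otimes v)-\|v\|^2\hat\rho_t$ satisfies
\[
\|\sigma_t\|\le C_vt^{-N/2-\gamma},\qquad\|\sigma_t\|_2\le C_vt^{-N/4-\gamma},\qquad t\ge2.
\]
\end{cor}

\begin{proof}
Proposition \ref{holder} gives $|\ip{v}{K_tv}-k_t(0)\|v\|^2|\le C_vt^{-\gamma}$, uniformly in $Q$, and the same for $\hat v$. By duality $\|\sigma_t\|_1\le C_vt^{-\gamma}$ for $t\ge1$. Apply \eqref{ultra} to $\sigma_t=\Phi_{t/2}\sigma_{t/2}$.
\end{proof}

\section{Exact asymptotics}\label{S8}

For $f\in\X_r$ with $\cB_r(f)<\infty$, put
\[
\lambda_r(f)=\frac1{2r}\sum_i\mu_r(x_i\partial_if).
\]
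For smooth bounded cylinder functions this is $\frac d{dr}\mu_r(f)$. Put also $q(t)=\|\hat\rho_t\|_2^2$, which depends on neither $f$ nor $r$.

\begin{thm}\label{exact}
We have $ct^{-N/2}\le q(t)\le Ct^{-N/2}$ for $t\ge1$. If $f\in\X_r$ and $\cB_r(f)<\infty$, then as $t\to\infty$
\begin{align}
\|P_tf-\mu_rf-\lambda_r(f)(r_t-r)\|_{L^2(\mu_r)}&=o(t^{-N/4}),\label{lead}\\
\Var_{\mu_r}(P_tf)&=2r^2\lambda_r(f)^2q(t)+o(t^{-N/2}).\label{var}
\end{align}
If $f$ is a cylinder function, the errors are $O(t^{-N/4-\gamma})$ and $O(t^{-N/2-\gamma})$ respectively.
\end{thm}

\begin{proof}
The function $q(t)=\E\ip{U_{2t}\hat v}{\hat v}^2$ is non-increasing, so its bounds follow from Propositions \ref{moments} and \ref{lower}.

Under $\mu_r$, the coordinates of $g=r^{-1/2}M^{1/2}x$ are independent standard Gaussians. Let $I_n$ denote the multiple Wiener integral. For a unit vector $u$, $I_n(u^{\otimes n})$ is the monic Hermite polynomial of degree $n$ in $\ip{u}{g}$. Since $\|U_tu\|=1$, identity \eqref{dual} and density give $P_tI_n(T)=I_n(e^{t\sL_n}T)$. In particular
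\[
r_t-r=rI_2(\hat\rho_t),\qquad\Var_{\mu_r}(r_t)=2r^2q(t).
\]
So \eqref{lead} implies \eqref{var}.

Suppose first that $f$ depends only on the $\ip{u}{g}$ with $u\in H$, where $H$ is a finite-dimensional space of exponentially decaying vectors. This includes all cylinder functions. Let $\pi$ be the projection onto $H$, and write $f=\sum_nI_n(f_n)$ with symmetric $f_n\in H^{\otimes n}$. For $n\ge3$, \eqref{Lp} and $\|\pi U_{2t}\pi\|\le1$ give
\[
\|e^{t\sL_n}f_n\|^2=\E\ip{(\pi U_{2t}\pi)^{\otimes n}f_n}{f_n}\le\E\|\pi U_{2t}\pi\|^3\,\|f_n\|^2\le C_Ht^{-3N/4}\|f_n\|^2.
\]
By orthogonality, these terms together contribute $O(t^{-3N/8})=O(t^{-N/4-\gamma})$ in $L^2(\mu_r)$. The term $n=1$ decays exponentially, because $\sL_1=D$. Diagonalising $f_2$ and using Corollary \ref{forget}, we get
\[
\|\Phi_tf_2-(\tr f_2)\hat\rho_t\|_2=O(t^{-N/4-\gamma}).
\]
Gaussian integration by parts gives $\tr f_2=r\lambda_r(f)$. This proves \eqref{lead} with the stated rate.

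For general $f$, let $f^{(k)}$ be its conditional expectation given $(g_i)_{i\in B_k}$. Since $M^{\pm1/2}$ are bounded on $\ell^1$, the seminorm $\cB_r$ is equivalent to $\sum_i\|\partial f/\partial g_i\|_{L^2}$. Martingale convergence and dominated convergence therefore give $\cB_r(f-f^{(k)})\to0$. By Theorem \ref{main}, the left side of \eqref{lead} for $f-f^{(k)}$ is at most $C_rt^{-N/4}\cB_r(f-f^{(k)})$. This completes the proof.
\end{proof}

For homogeneous interactions the leading term takes the form found in \cite{JLQY,GY} for other models.

\begin{cor}
If $M$ is translation invariant, there is a positive definite $N\times N$ matrix $\bar a$ such that
\[
\Var_{\mu_r}(P_tf)=\frac{2r^2\lambda_r(f)^2}{(8\pi t)^{N/2}\sqrt{\det\bar a}}+o(t^{-N/2})
\]
for every $f\in\X_r$ with $\cB_r(f)<\infty$.
\end{cor}

\begin{proof}
For a complex symmetric kernel $K$ and $k\in[-\pi,\pi]^N$, put
\[
\hat K_k(z)=\sum_{i-j=z}e^{-\mathrm ik\cdot(i+j)/2}K(i,j).
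\]
This transform decomposes $\sL$ into bounded self-adjoint operators $\sL(k)$ on the even functions in $\ell^2$. By \eqref{kernel} they are analytic in $k$.

The inequalities of Lemma \ref{tensor} with $n=1$ are translation invariant, so they hold in each fibre, where $\kappa$ becomes a single linear functional. They show that $-\sL(k)\ge c|k|^2$, and that $-\sL(0)\ge c$ on a hyperplane. Also $\sL(0)\delta_0=0$, since $\sL$ annihilates the identity. Hence $0$ is a simple isolated eigenvalue of $\sL(0)$. It continues to an eigenvalue $-k\cdot\bar ak+O(|k|^3)$ of $\sL(k)$, with $\bar a\ge c$. Rescaling $k$ and using dominated convergence,
\[
\|\Phi_t(\delta_0\otimes\delta_0)\|_2^2=\int_{[-\pi,\pi]^N}\ip{\delta_0}{e^{2t\sL(k)}\delta_0}\frac{dk}{(2\pi)^N}\sim\frac1{(8\pi t)^{N/2}\sqrt{\det\bar a}}.
\]
By Corollary \ref{forget}, $q(t)$ has the same asymptotics.
\end{proof}

\section{Local equilibrium}\label{S9}

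We now start the system from a deterministic configuration. We first show that quadratic forms in $U_tu$ concentrate, and then that the matrix elements of $U_t$ are nearly Gaussian.

\begin{lem}\label{conc}
For a unit vector $u$, a bounded symmetric $Q$ and $t\ge0$,
\[
\Var\ip{U_tu}{QU_tu}\le C(1+t)^{-\gamma}\|Q\|^2.
\]
\end{lem}

\begin{proof}
We may assume $t\ge2$ and $\|Q\|=1$. Put $\xi_s=U_su$ and $K_s=\Phi_sQ$. The process $\ip{\xi_s}{K_{t-s}\xi_s}$ is a martingale, and by It\^o's isometry the variance equals
\begin{equation}\label{ito}
\int_0^t\sum_e\E\ip{\xi_s}{(\nabla_eK_{t-s})\xi_s}^2\,ds.
\end{equation}
For $\ell^2=2,4,8,\dots$, let $\mathcal I_\ell$ be the set of $s\in[0,t]$ with $\ell^2/2\le1+s<\ell^2$. Put $w_i=\sum_je^{-c|i-j|/\ell}u_j^2$ with $c$ small. This is a $(c/\ell)$-weight, and $\sum_iw_i\le C\ell^N$.

For $S=\nabla_eK_{t-s}$, \eqref{block} gives $\ip{\xi_s}{S\xi_s}=\ip{p_e\xi_s}{p_eS(2-p_e)\xi_s}$. When $s\in\mathcal I_\ell$, Corollary \ref{point} and \eqref{kernel} bound the $L^4$ norm of $\|p_e\xi_s\|$ by $C\ell^{-N/2}w_e^{1/2}$. As $p_e$ has rank two, \eqref{Lp} bounds that of $\|p_eS(2-p_e)\xi_s\|$ by $C\ell^{-N/2}\|S\|$. So $\mathcal I_\ell$ contributes to \eqref{ito} at most
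\[
C\ell^{-2N}\int_{\mathcal I_\ell}\sum_ew_e\|\nabla_eK_{t-s}\|_2^2\,ds.
\]
By \eqref{cacc}, this is at most $C\ell^{-N}$. If $\ell\le t^\gamma$, then $s\le t/2$ on $\mathcal I_\ell$, and Proposition \ref{holder} bounds it by $C\ell^{2-N}t^{-2\gamma}$. Use the second bound for $\ell\le t^\gamma$ and the first for $\ell>t^\gamma$. The sum is at most $Ct^{-\gamma}$.
\end{proof}

Write $\mathcal W$ for the quadratic Wasserstein distance between laws on $\R$.

\begin{lem}\label{clt}
Let $u,v$ be unit vectors, $t\ge1$ and $\sigma^2=\E\ip{U_{2t}u}{v}^2$. Then
\[
\mathcal W\big(\ip{U_{2t}u}{v},\mathcal N(0,\sigma^2)\big)\le Ct^{-N/4-\gamma/8}.
\]
\end{lem}

\begin{proof}
By \eqref{dual} we may consider $\ip{\xi_t}{\eta}$, where $\xi_s=U_su$ and $\eta=U'_tv$. We include $\eta$ in the initial $\sigma$-field. By \eqref{rot},
\[
\ip{\xi_t}{\eta}=\ip{e^{tD}u}{\eta}+\sum_e\int_0^t\ip{a_e\xi_s}{e^{(t-s)D}\eta}\,dW_e(s).
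\]
The first term is at most $e^{-ct}$ in absolute value. The second is the final value of a continuous martingale with total quadratic variation
\[
\Sigma=\int_0^t\ip{\xi_s}{Q_{t-s}\xi_s}\,ds,\qquad Q_s=\sum_e(a_ee^{sD}\eta)^{\otimes2}.
\]
By \eqref{ae} and \eqref{kernel}, $\|Q_s\|\le Ce^{-cs}\sup_i\eta_i^2$. By \eqref{Lp} and Corollary \ref{point}, $\sum_i\E\eta_i^{2n}\le C_nt^{-(n-1)N/2}$. Taking $n$ large, we get $\E\sup_i\eta_i^2\le Ct^{-N/2+\gamma/4}$. Lemma \ref{conc}, applied conditionally on $\eta$, now gives
\[
\E\big|\Sigma-\E[\Sigma\mid\eta]\big|\le Ct^{-\gamma/2}\,\E\sup_i\eta_i^2\le Ct^{-N/2-\gamma/4}.
\]

Next, $\E[\Sigma\mid\eta]=\ip{\eta}{\Phi_t(u\otimes u)\eta}-\ip{e^{tD}u}{\eta}^2$. The first term has mean $\sigma^2$. By Lemma \ref{conc} and \eqref{ultra}, its standard deviation is at most $Ct^{-N/2-\gamma/2}$. Hence $\E|\Sigma-\sigma^2|\le Ct^{-N/2-\gamma/4}$.

By the Dambis--Dubins--Schwarz theorem, the martingale term equals $\beta(\Sigma)$ for a Brownian motion $\beta$ on an enlarged space, and $\Sigma$ is a stopping time. Then $\E(\beta(\Sigma)-\beta(\sigma^2))^2=\E|\Sigma-\sigma^2|$, which proves the lemma.
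\end{proof}

Let $x$ be tempered and $y=M^{1/2}x$. By Corollary \ref{point} and Fatou's lemma, there is a constant $\vartheta>0$ such that
\begin{equation}\label{four}
\|\ip{U_ty}{v}\|_{L^4}^2\le C_\theta\,t^{-N/2}\sum_ie^{-2\vartheta|i|/\sqrt t}y_i^2,\qquad t\ge1,
\end{equation}
whenever $v=M^{-1/2}\theta$ with $\theta$ finitely supported. This includes $v=\hat v$. Define
\[
[x]_t^2=t^{-N/2}\sum_ie^{-\vartheta|i|/\sqrt t}y_i^2.
\]
If $x$ has bounded density, then $\sup_{t\ge1}[x]_t<\infty$.

\begin{thm}\label{local}
For every tempered $x$, every finitely supported $\theta$ and all $t\ge2$,
\begin{equation}\label{le}
\mathcal W\Big(\ip{\theta}{Y_t(x)},\ \mathcal N\big(0,r_t(x)\ip{\theta}{G\theta}\big)\Big)\le C_\theta\,t^{-\gamma/16}[x]_t.
\end{equation}
Moreover,
\begin{equation}\label{avg}
\Big|r_t(x)-\sum_i\hat\rho_t(i,i)y_i^2\Big|\le Ct^{-\gamma/16}[x]_t^2.
\end{equation}
\end{thm}

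\begin{proof}
By homogeneity we may assume $[x]_t=1$. Put $v=M^{-1/2}\theta$, so that $\|v\|^2=\ip{\theta}{G\theta}$. Let $y'$ be the restriction of $y$ to $\{i:e^{\vartheta|i|/\sqrt t}\le t^{\gamma/8}\}$. Then $\|y'\|^2\le t^{N/2+\gamma/8}$.

By \eqref{four}, replacing $y$ by $y'$ changes $\ip{U_ty}{v}$ by $O(t^{-\gamma/16})$ in $L^2$. It changes each of $r_t(x)^{1/2}$, $r_t(x)$ and $\sum_i\hat\rho_t(i,i)y_i^2$ by $O(t^{-\gamma/16})$ as well.

By Lemma \ref{clt}, the law of $\ip{U_ty'}{v}$ is within $C_\theta t^{-N/4-\gamma/8}\|y'\|\le C_\theta t^{-\gamma/16}$ of a centred Gaussian. By Corollary \ref{forget}, the variance of this Gaussian is
\[
\ip{y'}{\Phi_t(v\otimes v)y'}=\|v\|^2\ip{y'}{\hat\rho_ty'}+O(t^{-7\gamma/8}).
\]
The distance between centred Gaussians is the difference of their standard deviations, so \eqref{le} follows.

Finally, apply Proposition \ref{holder} and \eqref{ultra} to $\hat\rho_t=\Phi_{t/2}\hat\rho_{t/2}$. They show that $\hat\rho_t$ differs from its diagonal by at most $Ct^{-N/2-\gamma}$ in norm. This gives \eqref{avg}.
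\end{proof}

\section{Invariant measures}\label{S10}

If $h\in E_\alpha$ and $Mh=0$, then $Y_t(x+h)=Y_t(x)+h$. So the translate $\mu_{r,h}$ of $\mu_r$ by $h$ is invariant. Such translates are familiar from the theory of Gaussian Gibbs measures \cite[Chapter 13]{Geo}. For diagonal $M$ only $h=0$ occurs. For $M=1-\Delta$ and $\alpha$ large, one may take $h_i=e^{si_1}$ with $2\cosh s=3$.

Let $\mathcal S$ be the set of $x\in E_\alpha$ for which $Mx$ has bounded density. For $x\in\mathcal S$, the configuration $GMx$ has bounded density, and $h(x)=x-GMx$ solves $Mh=0$. We first show that outside $\mathcal S$ the system heats up without bound.

\begin{lem}\label{escape}
If $x\in E_\alpha\setminus\mathcal S$, there are $c_x>0$ and sequences $T_n,A_n\to\infty$ such that
\[
\PP\big(|(MY_t(x))_0|\ge A_n\big)\ge c_x\qquad\text{for all }t\in[T_n,2T_n].
\]
\end{lem}

\begin{proof}
Put $z=Mx$. Constants in this proof may depend on $x$.

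\emph{Case 1: $z$ is tempered.} Replacing $x$ by $Gz$ does not change $MY_t(x)$, so we may assume that $x$ is tempered. Put $y=M^{1/2}x$ and $F(L)=L^{-N}\sum_{B_L}y_i^2$. Then $F$ is unbounded, and $F(L)=o(L^p)$ for some $p>0$. Choose integers $L_n'$ with $F(L_n')\to\infty$, and let $L_n$ maximise $F(L)/L^p$ over the integers $L\ge L'_n$. Then $F(L_n)\to\infty$, and $F(kL_n)\le k^pF(L_n)$ for all integers $k\ge1$.

For $t\in[L_n^2,2L_n^2]$ it follows that $[x]_t^2\le CF(L_n)$. For large $n$, Proposition \ref{lower} gives $\hat\rho_t(i,i)\ge ct^{-N/2}$ on $B_{L_n}$, so \eqref{avg} gives $r_t(x)\ge cF(L_n)$. By \eqref{four}, $\E(MY_t(x))_0^4\le CF(L_n)^2$. The Paley--Zygmund inequality gives the claim, with $A_n=cF(L_n)^{1/2}$.

\emph{Case 2: $z$ is not tempered.} Choose $\beta>0$ with $e^{-\beta|k|}z_k\to0$. Given a site $i$, let $j$ maximise $e^{-\beta|j-i|}|z_j|$. Then
\begin{equation}\label{peak}
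|z_k|\le e^{\beta|k-j|}|z_j|\quad\text{for all }k,
\end{equation}
and $(1+|j|)^{-N}|z_j|\ge c(1+|i|)^{-N}|z_i|$. Hence there is a sequence of sites $j\to\infty$ that satisfy \eqref{peak} and have $|j|^{-N}|z_j|\to\infty$. Fix one of them, far from the origin, and an edge $e$ containing it. The constants below do not depend on $j$.

For $\tau\in(0,1]$, let $\tilde Y$ solve \eqref{sde} with $W_e(s)$ replaced by $W_e(s)+\min(s,\tau)$ on this one edge. Put $Z=MY$ and $\tilde Z=M\tilde Y$. The process $\tilde Z$ solves a closed linear equation. Its coefficients are bounded, uniformly in $j$, on the $\ell^2$ space with weight $e^{-3\beta|k-j|}$. By \eqref{peak}, the norm of $z$ in this space is at most $C|z_j|$. Therefore
\[
\E\|J_e(\tilde Z_s-z)\|^2\le Csz_j^2,\qquad s\le\tau.
\]
The difference $\Xi=\tilde Y-Y$ solves \eqref{sde} from $0$, with the extra $\ell^2$-valued drift $\Ind_{s\le\tau}J_e\tilde Z_s$. By uniqueness it takes values in $\ell^2$. Gronwall's lemma gives $\E\|\Xi_s\|^2\le Cs^2z_j^2$ for $s\le\tau$. Inserting this in the equation, we get
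\begin{equation}\label{kick}
\E\|\Xi_\tau-\tau J_ez\|^2\le C\tau^3z_j^2.
\end{equation}

Let $t\in[4|j|^2,8|j|^2]$. Then $(\tilde Z_t-Z_t)_0=\ip{U'_{t-\tau}M^{1/2}\Xi_\tau}{v_0}$, with $U'$ independent of $\Xi_\tau$. The vector $M^{1/2}J_ez$ has norm comparable to $|z_j|$ and decays exponentially away from $j$. Proposition \ref{lower}, \eqref{Lp} and the Paley--Zygmund inequality give
\[
\PP\big(|\ip{U'_{t-\tau}M^{1/2}J_ez}{v_0}|\ge c_2t^{-N/4}|z_j|\big)\ge c_2,
\]
with $c_2>0$ independent of $\tau$. By \eqref{kick} and \eqref{Lp}, the contribution of $\Xi_\tau-\tau J_ez$ exceeds $\frac12\tau c_2t^{-N/4}|z_j|$ in absolute value with probability at most $C\tau$. Fix $\tau$ small. Then
\[
\PP\big(|(\tilde Z_t-Z_t)_0|\ge2A\big)\ge c_2/2,\qquad A=c|j|^{-N/2}|z_j|.
\]
Let $P=\PP(|(Z_t)_0|\ge A)$. The Cameron--Martin theorem and the Cauchy--Schwarz inequality give $\PP(|(\tilde Z_t)_0|\ge A)\le2\sqrt P$. Thus $P+2\sqrt P\ge c_2/2$. As $A\to\infty$ along our sequence of sites, the claim follows.
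\end{proof}

\begin{thm}\label{domain}
Let $x\in E_\alpha$. The law of $Y_t(x)$ converges weakly as $t\to\infty$ if and only if $r_t(x)$ has a finite limit $r$. In that case $x\in\mathcal S$, and the limit is $\mu_{r,h(x)}$.
\end{thm}

\begin{proof}
By Lemma \ref{escape}, either kind of convergence forces $x\in\mathcal S$. Subtracting $h(x)$, we may assume that $x$ has bounded density. Then $r_t(x)$ is bounded, by \eqref{four}. Corollary \ref{point} gives $\sup_t\E Y_t(x)_i^2\le C_x(1+|i|)^N$, so the laws are tight in $E_\alpha$. The conclusion follows from \eqref{le}.
\end{proof}

In particular, a configuration with a uniform macroscopic energy density converges to the corresponding Gibbs measure.

\begin{cor}
Suppose that $x$ has bounded density, and that for every $\phi\in C_c^\infty(\R^N)$
\[
\lim_{L\to\infty}L^{-N}\sum_i\phi(i/L)\,x_i(Mx)_i=r\int\phi.
\]
Then the law of $Y_t(x)$ converges to $\mu_r$.
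\end{cor}

\begin{proof}
Put $\phi_L=\phi(\cdot/L)$ and $y=M^{1/2}x$. Replacing $x_i(Mx)_i$ by $y_i^2$ changes the normalised sum by $L^{-N}\ip{x}{[M^{1/2},\phi_L]y}=O(1/L)$. So the positive measures with mass $L^{-N}y_i^2$ at $i/L$ converge vaguely to $r$ times Lebesgue measure.

As functions of $i/\sqrt t$, the numbers $t^{N/2}\hat\rho_t(i,i)$ are uniformly H\"older continuous, by Proposition \ref{holder} and \eqref{ultra}. By \eqref{four} they are at most $Ce^{-2\vartheta|i|/\sqrt t}$. The Arzel\`a--Ascoli theorem and bounded density now give $\sum_i\hat\rho_t(i,i)(y_i^2-r)\to0$. Since $\tr\hat\rho_t=1$, \eqref{avg} shows that $r_t(x)\to r$.
\end{proof}

\begin{thm}\label{invariant}
A probability measure $\nu$ on $E_\alpha$ is invariant if and only if
\[
\nu=\int\mu_{r,h}\,\varpi(dr,dh)
\]
for a probability measure $\varpi$ on $[0,\infty)\times\{h\in E_\alpha:Mh=0\}$.
\end{thm}

\begin{proof}
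Such mixtures are invariant. Conversely, let $\nu$ be invariant. By Birkhoff's theorem, the limits
\[
\psi_A(x)=\lim_{T\to\infty}\frac1T\int_0^T\PP\big(|(MY_t(x))_0|\ge A\big)\,dt,\qquad A\in\mathbb N,
\]
exist for $\nu$-almost every $x$, and $\nu(\psi_A)=\nu(|(Mx)_0|\ge A)$. Hence $\psi_A\downarrow0$ almost everywhere. Outside $\mathcal S$, Lemma \ref{escape} gives $\psi_A(x)\ge c_x/2$ for all $A$. Therefore $\nu(\mathcal S)=1$.

For finitely supported $\theta$, invariance, \eqref{le} and dominated convergence now give
\[
\int e^{\mathrm i\ip{\theta}{x}}\,\nu(dx)=\lim_{t\to\infty}\int\exp\Big(\mathrm i\ip{\theta}{h(x)}-\tfrac12r_t(x)\ip{\theta}{G\theta}\Big)\,\nu(dx).
\]
Since $\sup_tr_t(x)<\infty$ on $\mathcal S$, the laws of $(r_t(x),h(x))$ under $\nu$ are tight. Any limit point $\varpi$ gives the required representation.
\end{proof}

\section{Massless interactions}\label{S11}

Finally we drop the lower bound on $M$. We assume that $M$ is symmetric, of range $R$ and injective on $\ell^2$, and that
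\begin{equation}\label{H2}
0\le M\le m^{-1},\qquad u_i:=M^{-1/2}\delta_i\in\ell^2,\qquad\|u_i\|^2\le m^{-1}.
\end{equation}
The covariance is $G_{ij}=\ip{u_i}{u_j}$, so the last condition says that the variances are bounded.

Since $w_i^2\le m^{-1}\ip{w}{Mw}$, each $2\times2$ principal block of $M$ is at least $m/2$. Hence $c\le\omega_e\le C$ still holds, and $\sum_ep_e$, $-D$ and $M$ are comparable as quadratic forms. The constructions of $U_t$ and $\Phi_t$, Lemma \ref{edge} and Remark \ref{sharp} are unchanged. Writing $(\iota w)_i=\ip{u_i}{w}$, we have $Y_t(\iota w)=\iota U_tw$ for $w\in\ell^2$. In particular,
\[
\Var_{\mu_r}(P_tx_i)=r\|e^{tD}u_i\|^2.
\]

\begin{thm}\label{massless}
Assume \eqref{H2}, and let $\beta>0$. The following are equivalent.
\begin{itemize}
\item[(i)] There is $C$ such that $\Var_{\mu_r}(P_tf)\le Cr(1+t)^{-\beta}\cB_r(f)^2$ for all $r>0$, $t\ge0$ and $C^1_b$ cylinder functions $f$.
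\item[(ii)] $\beta\le N/2$, and $\sup_i\|e^{tD}u_i\|^2\le C'(1+t)^{-\beta}$ for some $C'$ and all $t\ge0$.
\end{itemize}
\end{thm}

\begin{proof}
By approximation, (i) extends to polynomials. The coordinate functions and Remark \ref{sharp} then give (ii). Assume (ii), and let the constants depend also on $\beta$ and $C'$. Fix an edge $e$ and put $\rho_t=\Phi_tp_e$. We use repeatedly that
\begin{equation}\label{feed}
a_{e'}^*\rho_ta_{e'}\le C\tr(p_{e'}\rho_t)\,p_{e'},\qquad\sum_{e'}\tr(p_{e'}\rho_t)\le C.
\end{equation}

\emph{Step 1: slow modes.} We have $-2D=M^{1/2}SM^{1/2}$, where $S=\sum_{e'}J_{e'}^*MJ_{e'}$ has finite range and $c\le S\le C$. Thus $v_i=-2D\sum_j(S^{-1})_{ji}u_j$, with uniformly summable coefficients. For $0<\lambda\le1$, let $\Pi$ be the spectral projection of $-D$ for $[0,\lambda]$. By (ii) and the spectral theorem,
\begin{equation}\label{slow}
\|e^{tD}v_i\|^2\le C(1+t)^{-2-\beta},\qquad\|\Pi v_i\|^2\le C\lambda^{2+\beta}.
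\end{equation}
As $\Pi D\le0$, \eqref{feed} and \eqref{slow} give $\frac d{dt}\tr(\Pi\rho_t)\le C\lambda^{2+\beta}$. Hence
\[
\|\Pi\rho_t\Pi\|_2\le\tr(\Pi\rho_t)\le C(1+t)\lambda^{2+\beta}.
\]

\emph{Step 2: the Nash argument.} Put $H=M^{1/2}$, $\kappa_i=\kappa_i(\rho_t)$ and $E=\rho_tH-H\kappa$. Lemma \ref{edge} gives $\|E\|_2^2\le C\cE(\rho_t)$. Since $H\rho_tH$ is symmetric, the commutator $X=[H,\kappa]$ satisfies
\[
HX+XH=E^*H-HE.
\]
Left and right multiplication by $H$ are commuting, positive, injective operators on the Hilbert--Schmidt class. So $\|X\|_2\le2\|E\|_2$, and therefore $\|(\rho_t-\kappa)H\|_2\le3\|E\|_2$. As $1-\Pi\le C\lambda^{-1}M$, we obtain
\[
\|\rho_t(1-\Pi)\|_2^2\le C\lambda^{-1}\cE(\rho_t)+2\sum_i\kappa_i^2.
\]
Moreover $\sum_i|\kappa_i|\le C$ and $\|\rho_t\|_2^2\le2\|\rho_t(1-\Pi)\|_2^2+\|\Pi\rho_t\Pi\|_2^2$. Apply Lemma \ref{edge} and \eqref{nash} with $\ell=\lambda^{-1/2}$. For $F(t)=\|\rho_t\|_2^2$ this gives
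\[
F\le-C\lambda^{-1}F'+C\lambda^{N/2}+C(1+t)^2\lambda^{4+2\beta}.
\]
Take $\lambda=A/t$ for $t\ge A\ge1$. Then $F\le-(C/A)tF'+C_At^{-\beta}$. Choosing $A>C\beta$ and integrating, we get $F(t)\le C(1+t)^{-\beta}$, uniformly in $e$. By the symmetry of $\Phi_t$,
\begin{equation}\label{ee}
\tr(p_{e'}\rho_t)\le\|\Phi_{t/2}p_{e'}\|_2\,\|\Phi_{t/2}p_e\|_2\le C(1+t)^{-\beta}.
\end{equation}

\emph{Step 3: operator norms.} Apply \eqref{duh} to $p_e$. By \eqref{feed} and \eqref{slow}, the first term and the integral over $s\le t/2$ have norm at most $C(1+t)^{-1-\beta}$. For $s\ge t/2$, \eqref{feed} and \eqref{ee} give
\[
\sum_{e'}a_{e'}^*\rho_sa_{e'}\le C(1+t)^{-\beta}(-2D).
\]
Since $\int_0^\infty(-2D)e^{2sD}ds\le1$, we conclude that $\|\Phi_tp_e\|\le C(1+t)^{-\beta}$.

The other form of Duhamel's formula is
\[
\Phi_t(u_i\otimes u_i)=(e^{tD}u_i)^{\otimes2}+\int_0^t\sum_e\Phi_{t-s}\big((a_ee^{sD}u_i)^{\otimes2}\big)\,ds.
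\]
Here $(a_ee^{sD}u_i)^{\otimes2}\le\|a_ee^{sD}u_i\|^2p_e$, and $\sum_e\|a_ee^{sD}u_i\|^2=-\frac d{ds}\|e^{sD}u_i\|^2$. Splitting the integral at $t/2$ and using (ii), we obtain $\|\Phi_t(u_i\otimes u_i)\|\le C(1+t)^{-\beta}$.

This says that $\E Y_t(\iota w)_i^2\le C(1+t)^{-\beta}\|w\|^2$. The vectors $\iota w$ form the Cameron--Martin space of $\mu_1$, with norm $\|w\|$. Use \eqref{deriv} in these directions and apply the Gaussian Poincar\'e inequality, as in the proof of Theorem \ref{main}. This gives (i).
\end{proof}

\begin{rem}
For the massless free field, $M=-\Delta$ with $N\ge3$, the operator $-D$ is a Fourier multiplier comparable to $|k|^2$. Hence $\|e^{tD}u_i\|^2$ is of exact order $t^{1-N/2}$, and the optimal exponent is $N/2-1$. In particular, the lower bound in \eqref{H} cannot be omitted from Theorem \ref{main}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BO} C. Bernardin and S. Olla, Fourier's law for a microscopic model of heat conduction, \emph{J. Stat. Phys.} 121 (2005), 271--289.

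\bibitem{BZ} L. Bertini and B. Zegarli\'nski, Coercive inequalities for Kawasaki dynamics: the product case, \emph{Markov Process. Related Fields} 5 (1999), 125--162.

\bibitem{BY} P. Bourgade and H.-T. Yau, The eigenvector moment flow and local quantum unique ergodicity, \emph{Comm. Math. Phys.} 350 (2017), 231--278.

\bibitem{CCR} N. Cancrini, F. Cesi and C. Roberto, Diffusive long-time behavior of Kawasaki dynamics, \emph{Electron. J. Probab.} 10 (2005), 216--249.

\bibitem{DPR} N. Datta, Y. Pautrat and C. Rouz\'e, Contractivity properties of a quantum diffusion semigroup, arXiv:1607.04242.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, \emph{Mem. Accad. Sci. Torino} (3) 3 (1957), 25--43.

\bibitem{Geo} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, 1988.

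\bibitem{GKR} C. Giardin\`a, J. Kurchan and F. Redig, Duality and exact correlations for a model of heat conduction, \emph{J. Math. Phys.} 48 (2007), 033301.

\bibitem{Gri} A. Grigor'yan, Gaussian upper bounds for the heat kernel on arbitrary manifolds, \emph{J. Differential Geom.} 45 (1997), 33--52.

\bibitem{GY} C. Gu and L. Yang, Relaxation to equilibrium of conservative dynamics II: non-gradient exclusion processes, arXiv:2509.20797.

\bibitem{INZ} J. Inglis, M. Neklyudov and B. Zegarli\'nski, Ergodicity for infinite particle systems with locally conserved quantities, arXiv:1002.0282.

\bibitem{JLQY} E. Janvresse, C. Landim, J. Quastel and H.-T. Yau, Relaxation to equilibrium of conservative dynamics I: zero-range processes, \emph{Ann. Probab.} 27 (1999), 325--360.

\bibitem{KT} M. J. Kastoryano and K. Temme, Non-commutative Nash inequalities, arXiv:1508.02522.

\bibitem{KR} K. Kuoch and F. Redig, Ergodic theory of the symmetric inclusion process, arXiv:1508.04338.

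\bibitem{LY} C. Landim and H.-T. Yau, Convergence to equilibrium of conservative particle systems on $\Z^d$, \emph{Ann. Probab.} 31 (2003), 115--147.

\bibitem{Lig85} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{Lig91} T. M. Liggett, $L_2$ rates of convergence for attractive reversible nearest particle systems: the critical case, \emph{Ann. Probab.} 19 (1991), 935--959.

\bibitem{MY} J. Marcinek and H.-T. Yau, High dimensional normality of noisy eigenvectors, arXiv:2005.08425.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\end{thebibliography}

\end{document}
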